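\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\DD}{\mathcal{D}}

\title{A short proof of the Separator Covering Lemma for $P_7$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$P_t$-free} if none of its induced subgraphs is a path on $t$ vertices.
Grzesik, Klimo\v{s}ov\'a, Pilipczuk, and Pilipczuk [Electron.\ J.\ Combin.\ 2021] proved that
in a $P_7$-free graph every minimal separator is dominated by $22$ vertices and every potential
maximal clique by $68$ vertices. Their argument is a case analysis built on modular decomposition.

We give a short proof from first principles, which uses one maximal connected set on one side of
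the separator and one minimal connected set on the other. It also lowers the two constants to
$8$ and $16$.
\end{abstract}

\section{Introduction}\label{sec:intro}

We write $P_t$ for the $t$-vertex path, and call a graph \emph{$H$-free} if none of its induced
subgraphs is isomorphic to $H$.

Much of the interest in the structure of $P_t$-free graphs comes from \textsc{Maximum Weight
Independent Set}. This problem can be solved in quasi-polynomial time for every fixed
$t$~\cite{GL20}, and in polynomial time for $t=5$~\cite{LVV14} and $t=6$~\cite{GKPP22}.
The two polynomial-time algorithms adapt the framework of Bouchitt\'e and
Todinca~\cite{BT01,BT02}, which is built on the following notions.

Let $G$ be a graph and $S\subseteq V(G)$. A component $A$ of $G-S$ is \emph{full} if $N(A)=S$,
and $S$ is a \emph{minimal separator} if $G-S$ has two or more full components.
A \emph{potential maximal clique} (PMC) of $G$ is a maximal clique of some chordal graph obtained
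from $G$ by adding an inclusion-wise minimal set of edges.
We say that a set $X$ is \emph{dominated by $k$ vertices} if $X\subseteq N[Y]$ for some
$Y\subseteq V(G)$ with $|Y|\leq k$.

Both algorithms exploit the fact that minimal separators, however large, are dominated by few
vertices. Two vertices suffice in $P_5$-free graphs~\cite{LVV14}, and six suffice in $P_6$-free
graphs~\cite{GKPP22}. Statements of this kind are called \emph{Separator Covering Lemmas}.
Generalizing a result of Lokshtanov, Pilipczuk, and van Leeuwen~\cite{LPL18}, Grzesik,
Klimo\v{s}ov\'a, Pilipczuk, and Pilipczuk determined how far they extend.

\begin{theorem}[\cite{GKPP21}]\label{thm:old}
In a $P_7$-free graph, every minimal separator is dominated by $22$ vertices and every PMC is
dominated by $68$ vertices.
\end{theorem}

They also showed that no constant works for $P_8$-free graphs.
Their proof of the bound $22$, the only one we are aware of, takes the modular decompositions of
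two full components and sorts the vertices of the separator into nine types. It relies on the
Neighborhood Decomposition Lemma and the Bi-ranking Lemma of~\cite{GKPP22}, and the hardest type
requires a further analysis of configurations called butterflies.

In Section~\ref{sec:sep} we prove a stronger bound with none of these tools.

\begin{theorem}\label{thm:sep}
Every minimal separator of a $P_7$-free graph is dominated by $8$ vertices.
\end{theorem}

The idea is to grow a connected set $C$ inside one full component for as long as $N(C)$ can be
dominated by five vertices. Three more vertices then dominate the rest of the separator, since
otherwise we find an induced $P_5$ that allows $C$ to grow further.

The two other ingredients are standard. Lemma~\ref{lem:hang} is a step of the
\emph{Gy\'arf\'as path argument}~\cite{Gyarfas87}. Taking a minimal dominating set, often a
connected one, and a private neighbor of one of its vertices is a familiar device; see~\cite{CS16}
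for its use in $P_t$-free graphs and~\cite{CPPT20,GL20sep} for its use on minimal separators.
What we add is the choice of $C$, which makes these two ingredients sufficient.

Section~\ref{sec:pmc} derives the corresponding bound for PMCs.

\begin{theorem}\label{thm:pmc}
Every potential maximal clique of a $P_7$-free graph is dominated by $16$ vertices.
\end{theorem}

The reduction behind this step is known: building on~\cite{BT02}, Dallard, Milani\v{c}, and
\v{S}torgel~\cite{DMS24} showed that every PMC is a clique or lies in the union of two minimal
separators. To keep the note self-contained, we include a direct proof of the version that we need.
Finally, Section~\ref{sec:ex} compares our argument with the examples of~\cite{GKPP21}.

\section{Preliminaries}\label{sec:prelims}

Graphs are finite and simple, and we identify components and paths with their vertex sets.
For $X\subseteq V(G)$, the set $N(X)$ consists of the vertices outside $X$ with a neighbor in $X$,
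and $N[X]=N(X)\cup X$. The set $X$ is \emph{connected} if it is nonempty and $G[X]$ is connected.
Two sets are \emph{anticomplete} if they are disjoint and no edge joins them.
``Maximal'' and ``minimal'' always refer to inclusion.

A path \emph{via $X$} is a path whose internal vertices lie in $X$. If $X$ is connected, then any
two vertices of $N(X)$ are joined by a path via $X$, and a shortest such path is induced.

\paragraph{Potential maximal cliques.}
A component $D$ of $G-\Omega$ \emph{covers} a non-edge $uv$ of $G[\Omega]$ if $u,v\in N(D)$.
The following characterization is the only result that our proofs quote, and it is needed only in
Section~\ref{sec:pmc}.

\begin{proposition}[{\cite[Theorem~3.15]{BT01}}]\label{prop:pmc}
A set $\Omega\subseteq V(G)$ is a PMC of $G$ if and only if
\begin{description}
\item[(PMC1)] $N(D)\neq\Omega$ for every component $D$ of $G-\Omega$, and
\item[(PMC2)] every non-edge of $G[\Omega]$ is covered by some component of $G-\Omega$.
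\end{description}
\end{proposition}

\section{Covering minimal separators in $P_7$-free graphs}\label{sec:sep}

The assumption that $G$ is $P_7$-free enters only through the following observation.

\begin{lemma}\label{lem:hang}
Let $C$ be a connected set in a $P_7$-free graph $G$, and let $Q$ be an induced $P_5$ in $G-C$.
Suppose that $Q\cap N(C)=\{q\}$, where $q$ is an endpoint of $Q$.
Then $N(C\cup\{q\})\subseteq N[Q]$.
\end{lemma}

\begin{proof}
Clearly $N(q)\subseteq N[Q]$. If there is a vertex $t\in N(C)\setminus N[Q]$, then a shortest path
from $q$ to $t$ via $C$ has at least two vertices besides $q$, and these vertices are anticomplete
to $Q\setminus\{q\}$. Appending this path to $Q$ gives an induced path on at least seven vertices,
a contradiction.
\end{proof}

Theorem~\ref{thm:sep} is the case of the next lemma in which $A$ and $B$ are two full components of
the separator.

\begin{lemma}\label{lem:main}
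If $A$ and $B$ are anticomplete connected sets in a $P_7$-free graph $G$, then
$S=N(A)\cap N(B)$ is dominated by $8$ vertices.
\end{lemma}

\begin{proof}
Let $C$ be a maximal connected subset of $A$ such that $N(C)$ is dominated by five vertices.
It exists because every one-vertex subset of $A$ has this property.
It suffices to dominate $W=S\setminus N(C)$ by three vertices.

Let $D$ be a minimal connected subset of $B$ with $W\subseteq N(D)$. If $|D|=1$, we are done.
Otherwise, let $b$ be a leaf of a spanning tree of $G[D]$. As $D\setminus\{b\}$ is connected,
the minimality of $D$ gives a vertex $x\in W$ whose only neighbor in $D$ is $b$.
Let $x-a_1-\dots-a_m$ be a shortest path from $x$ to $N(C)$ in $G[A\cup\{x\}]$.
It exists, and $m\geq 1$, because $A\cup\{x\}$ is connected and $x\notin N[C]$.
This path is induced, avoids $C$, and meets $N(C)$ only in $a_m$. We claim that
\[
  W\subseteq N[\{a_1,x,b\}].
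\]

Suppose that $y\in W\setminus N[\{a_1,x,b\}]$. Since $y$ is adjacent to neither $x$ nor $b$,
a shortest path from $x$ to $y$ via $D$ begins with four vertices $x-b-b'-z$, where $b'\in D$ and
$z\in D\cup\{y\}$. Let $Q$ consist of the \emph{last five} vertices of the path
\begin{equation}\label{eq:path}
  z-b'-b-x-a_1-\dots-a_m;
\end{equation}
see Figure~\ref{fig:proof}.
The two parts of~\eqref{eq:path} that meet at $x$ are induced, $D$ is anticomplete to $A$, and
$ya_1$ is a non-edge. So~\eqref{eq:path} can have a chord only if it joins $z=y$ to some $a_i$ with
$i\geq 2$, and in that case $z\notin Q$. Hence $Q$ is an induced $P_5$.
Moreover, $z,b',b$ belong to $B\cup W$, which is anticomplete to $C$, so $Q$ avoids $C$ and
$Q\cap N(C)=\{a_m\}$.

By Lemma~\ref{lem:hang}, the five vertices of $Q$ dominate $N(C\cup\{a_m\})$.
As $C\cup\{a_m\}$ is a connected subset of $A$, this contradicts the maximality of $C$.
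\end{proof}

\begin{figure}[tb]
\begin{center}
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.6pt}]
  \draw[rounded corners] (0,0) rectangle (3.6,3.3);
  \draw[rounded corners] (4.2,0) rectangle (6.2,3.3);
  \draw[rounded corners] (6.8,0) rectangle (10.4,3.3);
  \node at (1.8,3.6) {$A$};
  \node at (5.2,3.6) {$S$};
  \node at (8.6,3.6) {$B$};
  \draw[fill=gray!15] (1.2,2.1) ellipse (0.9 and 0.9);
  \draw[fill=gray!15] (8.4,1.2) ellipse (1.3 and 1.0);
  \node at (0.85,2.1) {$C$};
  \node at (9.1,1.2) {$D$};
  \draw[dotted,thick] (4.2,2.2) -- (6.2,2.2);
  \node at (5.9,1.05) {$W$};
  \node[v] (c) at (1.6,2.2) {};
  \node[v,label=right:{$t$}] (t) at (5.0,2.75) {};
  \node[v,label=below:{$a_1$}] (a) at (2.8,1.5) {};
  \node[v,label=above:{$x$}] (x) at (5.0,1.5) {};
  \node[v,label=right:{$b$}] (b) at (7.9,1.5) {};
  \node[v,label=right:{$b'$}] (bb) at (7.9,0.65) {};
  \node[v,label=below:{$y$}] (y) at (5.0,0.65) {};
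  \draw[very thick] (a) -- (x) -- (b) -- (bb) -- (y);
  \draw[dashed] (a) -- (c) -- (t);
\end{tikzpicture}
\caption{The path $Q$ (thick) when $m=1$ and $z=y$. A vertex $t\in N(C)\setminus N[Q]$ would
extend $Q$ to an induced path on at least seven vertices.}\label{fig:proof}
\end{center}
\end{figure}

\section{Covering PMCs in $P_7$-free graphs}\label{sec:pmc}

A nonempty clique is dominated by any one of its vertices, so Theorem~\ref{thm:pmc} follows by
applying Lemma~\ref{lem:main} to each of the two sets provided by the next lemma.
This lemma holds in all graphs and is a form of the result of~\cite{DMS24} quoted in the
introduction. The choice of $\DD$, $D$, and $uv$ in its proof is taken from~\cite{GKPP21}.

\begin{lemma}\label{lem:two}
If a PMC $\Omega$ of a graph $G$ is not a clique, then it is contained in the union of two sets of
the form $N(A)\cap N(B)$, where $A$ and $B$ are anticomplete connected sets.
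\end{lemma}

\begin{proof}
Using (PMC2), take a minimal family $\DD$ of components of $G-\Omega$ that together cover all
non-edges of $G[\Omega]$. As $\Omega$ is not a clique, we can pick $D\in\DD$. By minimality, some
non-edge $uv$ is covered by $D$ and by no other member of $\DD$.

For $w\in\Omega$, let $A_w$ be the union of $\{w\}$ and all members of $\DD\setminus\{D\}$ in which
$w$ has a neighbor. The set $A_w$ is connected, and
\begin{equation}\label{eq:star}
  w'\in N(A_w)\quad\text{whenever $w,w'\in\Omega$ are distinct and not both in $N(D)$.}
\end{equation}
Indeed, such a pair $ww'$ is either an edge or a non-edge covered by a member of
$\DD\setminus\{D\}$.

By (PMC1), there is a vertex $r\in\Omega\setminus N(D)$. Then $D$ and $A_r$ are anticomplete.
The sets $A_u$ and $A_v$ are also anticomplete, because $uv$ is a non-edge covered by no member of
$\DD\setminus\{D\}$. Finally, \eqref{eq:star} gives
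\[
  N(D)=N(D)\cap N(A_r)
  \qquad\text{and}\qquad
  \Omega\setminus N(D)\subseteq N(A_u)\cap N(A_v). \qedhere
\]
\end{proof}

\section{Examples}\label{sec:ex}

We recall two constructions from~\cite{GKPP21}, which are in turn adapted from~\cite{LPL18}.
They explain why the proof stops at $P_7$ and why it uses vertices of the separator itself.

\paragraph{First example.}
Let $n\geq 3$. Take two anticomplete cliques $A=\{a^1,\dots,a^n\}$ and $B=\{b^1,\dots,b^n\}$, and
add a set $S=\{s^1,\dots,s^n\}$ in which $s^j$ is adjacent to $a^j$ and $b^j$ only.
This graph is $P_8$-free~\cite{GKPP21}. Each closed neighborhood contains just one vertex of the
minimal separator $S$, so $n$ vertices are needed to dominate $S$.
The step of our proof that fails is Lemma~\ref{lem:hang}: for $C=\{a^3,\dots,a^n\}$, the path
$s^1-b^1-b^2-s^2-a^2$ meets $N(C)$ only in its endpoint $a^2$, but it dominates none of
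$s^3,\dots,s^n$.

\paragraph{Second example.}
Now add all edges inside $S$. The graph becomes a union of three cliques, and hence $P_7$-free.
Dominating $S$ from within $A\cup B$ still takes $n$ vertices. Thus the dominating set in
Lemma~\ref{lem:main} cannot in general avoid $S$. In our proof, $S$ supplies the vertex $x$ and
possibly some of the five vertices that dominate $N(C)$.

\end{document}
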